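\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cml}{\mathrm{cml}}
\newcommand{\minimax}{\mathrm{minimax}}
\newcommand{\gap}{\mathrm{gap}}

\begin{document}
\title{Minimax Filtering Regret Equals Capacity Exactly for Gaussian--Poisson Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
No and Weissman showed that, for the continuous-time Gaussian and Poisson channels and a tight class of input laws, the minimax regret of causal estimation equals a channel capacity. We determine all channels and losses for which this equality holds. Call a channel Gaussian--Poisson if its input modulates the drift of a vector Brownian motion and the intensity of a marked Poisson process. For every such channel, under its natural loss, regret equals capacity without any tightness assumption and with arbitrary feedback. When the capacity is finite, the minimax filter exists, is unique, and is a limit of Bayes filters.

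The main result is the converse. If an arbitrary channel and loss give equality at every horizon for classes of two laws, then on each finite set of input letters the channel is equivalent to a Gaussian--Poisson channel, and the loss has the Bayes envelope of the natural loss. Up to scaling, the same follows if regret is any nonzero function of capacity. For scalar estimation by conditional means we list the possible losses explicitly. On the real line only squared error and white Gaussian noise remain, and a $\beta$-divergence is possible exactly when $1\le\beta\le2$.
\end{abstract}

\section{Introduction}
Duncan's theorem \cite{duncan} identifies the mutual information across the white Gaussian channel with half the causal mean-square error. The identity extends to feedback \cite{kzz}, to mismatched filters \cite{weissman}, and, under a different loss, to the Poisson channel \cite{atar}. No and Weissman \cite{no} combined these facts with the redundancy--capacity theorem of universal coding. Their regret--capacity theorem concerns an input law known only to lie in a tight class $\{P_\theta\}$. In either channel, the least worst-case regret of a causal filter is $\sup_w I(\Theta;Y^T)$, and the Bayes filter of a capacity-achieving prior is minimax if such a prior exists.

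Jiao, Venkat and Weissman later extended the underlying identities to L\'evy channels \cite{levy} and semimartingale channels \cite{semi}. Gorle and Weissman \cite{gorle} treated discrete memoryless channels sampled at Poisson times, and Tsang \cite{tsang} carried the regret--capacity theorem over to quantum filtering. These results all give sufficient conditions. Atar and Weissman \cite{atar} asked whether their relations carry over to other channels, and it was conjectured informally in \cite{levy} that L\'evy channels are the largest family with a complete set of such relations. We know of no earlier converse.

This paper finds the exact range of the regret--capacity theorem. We first prove it for all Gaussian--Poisson channels, without tightness and without a capacity-achieving prior. This part builds on a known entropy formula and on a theorem of Kemperman \cite{kemperman}. We then prove that there are no other examples. In the converse, the channel is not assumed to be memoryless, causal or a semimartingale, and the loss is not assumed to be convex or continuous.

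The converse has three steps. Classes of two nearby laws force a Duncan-type identity. Inputs that differ only on a short interval then force a L\'evy--Khintchine form for the loss. Finally, an interpolation in time shows that the loss determines the channel.

Section \ref{sec:setting} fixes the setting and Section \ref{sec:main} states the results. The proofs are in Section \ref{sec:proof}, with one lemma deferred to the Appendix. Sections \ref{sec:examples} and \ref{sec:conclusions} contain examples and conclusions.

\section{Problem Setting}\label{sec:setting}
Let $\X$ and $\hat\X$ be measurable input and reconstruction alphabets, and let $l:\X\times\hat\X\to[0,\infty]$ be a measurable loss. We assume only that for each finite $S\subset\X$ some reconstruction has finite loss on all of $S$. Subtracting a function of $x$ does not change regret, so we normalize $\inf_{\hat x}l(x,\hat x)=0$. The \emph{Bayes envelope} of $l$ is
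\[
U(\pi)=\inf_{\hat x}\sum_x\pi(x)\,l(x,\hat x),
\]
defined for finitely supported nonnegative measures $\pi$. It is finite, concave and homogeneous of degree one. Logarithms are natural and $0\cdot\infty=0$.

A \emph{step signal} is a right-continuous map $x:[0,T]\to\X$ with finitely many steps. A \emph{channel} assigns to each step signal $x$ a probability $W_x$ on a space with a filtration $(\F_t)$. We write $Y^t$ for the observation described by $\F_t$. A \emph{filter} is an $(\F_t)$-predictable process $\hat X$ with values in $\hat\X$. A \emph{simple law} is a finitely supported probability on step signals.

\begin{definition}
Two channels are \emph{equivalent on $S\subset\X$} if, for every $t\le T$ and every simple law on $S$-valued signals, the posterior law of the signal given $Y^t$ has the same distribution in both.
\end{definition}
This is Blackwell's equivalence of experiments \cite{blackwell}, imposed at each horizon.

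A \emph{Gaussian--Poisson channel} is specified by a $\sigma$-finite standard Borel measure space $(Z,\nu)$ and measurable maps $b:\X\to\ell^2$ and $g:\X\times Z\to[0,\infty)$. Its output is a pair $Y=(B,N)$. The process $B_t-\int_0^tb(X_s)\,ds$ has independent standard Brownian coordinates. The point process $N$ on $(0,T]\times Z$ has intensity $g(X_t,z)\,dt\,\nu(dz)$ and no two points at the same time.

Put $\ell(u,v)=u\log(u/v)-u+v$. Let $\mathcal A$ be the set of pairs $a=(\beta,\gamma)$ with $\beta\in\ell^2$, $\gamma\ge0$ and $\sqrt\gamma-1\in L^2(\nu)$, and define
\[
d(a,a')=\tfrac12|\beta-\beta'|^2+\int\ell(\gamma,\gamma')\,d\nu,\qquad
d_H(a,a')^2=|\beta-\beta'|^2+\int(\sqrt\gamma-\sqrt{\gamma'})^2d\nu .
\]
The metric $d_H$ is complete and separable, $d\ge d_H^2/2$, and $d$ is lower semicontinuous by Fatou's lemma. Write $a(x)=(b(x),g(x,\cdot))$ and $a_0=(0,1)$. We require $d(a(x),a_0)<\infty$ for every $x$. The \emph{natural loss} has reconstruction alphabet $\mathcal A$ and equals $d(a(x),a)$, as in \cite{levy,semi}.

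For these channels we allow general inputs. A joint law $P$ of $(X^T,Y^T)$ is \emph{admissible} if $X$ is progressive, the description of $(B,N)$ above holds in the joint filtration, and
\[
\E_P\int_0^Td(a(X_t),a_0)\,dt<\infty .
\]
This permits feedback, with or without delay. The moment condition is the reference-symbol assumption of \cite{no}. Finite mixtures of admissible laws are admissible.

\section{Main Results}\label{sec:main}
\subsection{Minimax Causal Estimation Criterion}
For a horizon $t\le T$, define the causal mean loss, its infimum, and the regret by
\[
\cml_t(P,\hat X)=\E_P\int_0^tl(X_s,\hat X_s)\,ds,\qquad
\cml^*_t(P)=\inf_{\hat X}\cml_t(P,\hat X),\qquad
R_t(P,\hat X)=\cml_t(P,\hat X)-\cml_t^*(P).
\]
For an uncertainty class $\{P_\theta:\theta\in\Lambda\}$, put
\[
\minimax_t(\Lambda)=\inf_{\hat X}\sup_{\theta\in\Lambda}R_t(P_\theta,\hat X),\qquad
C_t(\Lambda)=\sup_wI(\Theta;Y^t),
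\]
where $\Theta$ has the finitely supported prior $w$. Allowing general priors gives the same supremum, by Kemperman's theorem below. We write $P_w=\int P_\theta\,w(d\theta)$ and $I(w)=I(\Theta;Y^T)$, and we drop the subscript $t$ when $t=T$.

\subsection{Statement of Results}
\begin{theorem}[Regret-Capacity]\label{thm:direct}
For a Gaussian--Poisson channel with its natural loss, every class of admissible laws satisfies $\minimax(\Lambda)=C(\Lambda)$.
\end{theorem}

\begin{theorem}[Minimax Filter]\label{thm:filter}
Suppose in addition that $C=C(\Lambda)<\infty$. There are a filter $\hat X^*$ and an output law $Q^*$, dominating all output laws of the class, with the following properties.
\begin{enumerate}
\item If $I(w_n)\to C$, the Bayes filters of $P_{w_n}$ converge to $\hat X^*$ in $dt\times Q^*$-measure.
\item $\hat X^*$ is the unique minimax filter, up to $dt\times Q^*$-null sets. Every filter satisfies
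\[
\sup_\theta R(P_\theta,\hat X)\ge C+\E_{Q^*}\int_0^Td(\hat X^*_t,\hat X_t)\,dt .
\]
\item Let $\theta\mapsto P_\theta$ be measurable, and let a general prior $w^*$ attain $C$ and have an admissible mixture. Then $\hat X^*$ is the Bayes filter of $P_{w^*}$, and $w^*\{\theta:R(P_\theta,\hat X)\le C-r\}\le e^{-r}$ for every filter and every $r\ge0$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Converse]\label{thm:converse}
For an arbitrary channel and loss, the following are equivalent.
\begin{itemize}
\item[(a)] $\minimax_t(\Lambda)=C_t(\Lambda)$ for all $t\le T$ and all classes of at most two simple laws.
\item[(b)] For every finite $S\subset\X$, the channel is equivalent on $S$ to a Gaussian--Poisson channel whose natural loss has the same Bayes envelope on $S$ as $l$.
\item[(c)] $\minimax_t(\Lambda)=C_t(\Lambda)$ for all $t\le T$ and all classes of simple laws, finite or infinite, whose signals take values in a common finite set.
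\end{itemize}
Suppose only that $\minimax_t(\Lambda)=F(C_t(\Lambda))$ for the horizons and classes in (a), with some function $F$. Then either all these regrets vanish, or (a) holds for a positive multiple of $l$.
\end{theorem}

The losses in \cite{no} are scalar and satisfy
\begin{itemize}
\item[(P2)] $\E\,l(X,\hat x)$ is minimized at $\hat x=\E X$.
\end{itemize}
We need (P2) only for finitely supported $X$.

\begin{theorem}[Scalar Losses]\label{thm:scalar}
Let $\X=\hat\X$ be a closed interval with nonempty interior $\X^\circ$, and let $l$ satisfy (P2). There is a channel on which $\minimax_T=C_T$ for all classes of at most two simple laws if and only if
\begin{equation}\label{eq:scalar}
l(x,y)=\frac\alpha2(x-y)^2+\int\ell\bigl(|x-s|,|y-s|\bigr)\,\rho(ds),\qquad x\in\X,\ y\in\X^\circ,
\end{equation}
for some $\alpha\ge0$ and some measure $\rho$ on $\R\setminus\X^\circ$ with $\int(1+|s|)^{-1}\rho(ds)<\infty$. The pair $(\alpha,\rho)$ is unique.

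In that case consider the channel with drift $\sqrt\alpha\,X_t$ and intensity $|X_t-s|\,dt\,\rho(ds)$. Every channel satisfying (a) is equivalent to it. If \eqref{eq:scalar} is also used at the endpoints $y$, then Theorems \ref{thm:direct} and \ref{thm:filter} hold for it with $\X$-valued filters.
\end{theorem}

The same proof gives a converse to identities of I-MMSE type \cite{gsv}, where $t$ is a signal-to-noise ratio.

\begin{theorem}[Converse for the I-MMSE Identity]\label{thm:snr}
Let $Y_t$, $0\le t\le T$, be the outputs of any family of channels with a single input $X\in\X$. Suppose that
\[
I(X;Y_t)=\int_0^t\inf_\varphi\E\,l(X,\varphi(Y_s))\,ds
\]
for all $t$ and all finitely supported $X$. Then on each finite $S\subset\X$ there is a Gaussian--Poisson channel whose natural loss has envelope $U$, and whose output on $[0,t]$ under constant input is equivalent to $Y_t$ for every $t$.
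\end{theorem}

\subsection{Discussion}
The two channels of \cite{no} are the cases $\nu=0$, $b(x)=x$ and $b=0$, $\nu=\delta_1$, $g(x,z)=x$. For them, Theorems \ref{thm:direct} and \ref{thm:filter} remove tightness and give a unique minimax filter even when no prior achieves capacity. The last bound in Theorem \ref{thm:filter} removes the factor $e$ from the strong regret--capacity theorem of \cite{no}, which follows Merhav and Feder \cite{merhav}.

Theorem \ref{thm:converse} shows that Theorem \ref{thm:direct} cannot be extended to other channels, even if the loss is chosen freely and capacity is replaced by a function of capacity. Its two restrictions are necessary. One horizon determines the form of the loss but not the channel, and (c) can fail for infinite sets of letters. Section \ref{sec:examples} gives both examples.

Theorem \ref{thm:snr} is a precise form of the conjecture in \cite{levy}. The L\'evy structure is indeed necessary. The exponential-family parametrization used there is not, as the channels of \cite{gorle} illustrate.

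\section{Proof}\label{sec:proof}
\subsection{Preliminaries}
Inside a relative entropy, a law always means its output marginal.

\subsubsection{Bayes filters and relative entropy}
Consider a Gaussian--Poisson channel with its natural loss. The Bayes filter $m^P$ is the conditional expectation of $a(X_t)$ given the predictable $\sigma$-field of the output, under $dt\times P$. Both terms of $d$ are Bregman divergences, so the usual decomposition \cite{banerjee} gives
\begin{equation}\label{eq:pyth}
R(P,\hat X)=\E_P\int_0^Td(m^P_t,\hat X_t)\,dt .
\end{equation}
Let $P^0$ be the output law with drift $0$ and intensity $dt\,\nu(dz)$. The next formula is known under various hypotheses \cite{follmer,leonard,semi}. The Appendix proves the version we use.

\begin{lemma}\label{lem:entropy}
Every admissible law satisfies $D(P\|P^0)=R(P,a_0)$.
\end{lemma}

Let $w$ be a prior with admissible mixture. Since $\cml$ is linear in $P$, we have $\int R(P_\theta,\hat X)\,dw=J+R(P_w,\hat X)$, where $J=\cml^*(P_w)-\int\cml^*(P_\theta)\,dw$. Taking $\hat X=a_0$ and using Lemma \ref{lem:entropy} gives $J=I(w)$. Thus
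\begin{equation}\label{eq:comp}
\int R(P_\theta,\hat X)\,w(d\theta)=I(w)+R(P_w,\hat X)\qquad\text{for every filter }\hat X.
\end{equation}
For a class of deterministic signals, $J=I(w)$ gives the Duncan-type identity
\begin{equation}\label{eq:duncan}
\cml_t^*(P)=I_t(P):=I(X^T;Y^t)\qquad\text{for every simple law }P,
\end{equation}
since the horizon is arbitrary.

\subsubsection{Kemperman's theorem}
We use the following result of \cite{kemperman}; see also \cite{haussler}. For any family of output laws with $C=\sup_wI(w)<\infty$, there is a unique probability $Q^*$ with $D(P_\theta\|Q^*)\le C$ for all $\theta$. If $I(w_n)\to C$, then the output laws of $P_{w_n}$ converge to $Q^*$ in total variation.

\subsubsection{Standard measures}
Now let the channel and loss be arbitrary, and fix step signals $x^1,\dots,x^k$. Let $\Delta$ be the probability simplex in $\R^k$ and $c$ its center. Put $\lambda=\sum_iW_{x^i}$, and let $L_t\in\Delta$ be the vector of densities $dW_{x^i}/d\lambda$ on $\F_t$. The image $\mu_t$ of $\lambda$ under $L_t$ is Blackwell's standard measure. It determines the distribution of the posterior under every prior on these signals. We call any measure $\mu$ on $\Delta$ \emph{standard} if $\int z_i\,\mu(dz)=1$ for all $i$.

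For $p\in[0,\infty)^k$, write $pz=(p_iz_i)_i$ and $\eta(u)=u\log u$, and put
\[
\Psi(p)=\eta\Bigl(\sum_ip_i\Bigr)-\sum_i\eta(p_i),\qquad
I(\mu,p)=\Psi(p)-\int\Psi(pz)\,\mu(dz),\qquad
U_s(p)=U\Bigl(\sum_ip_i\delta_{x^i_s}\Bigr).
\]
All three are homogeneous in $p$. If $P$ gives mass $p_i$ to $x^i$, then
\begin{equation}\label{eq:standard}
I_t(P)=I(\mu_t,p),\qquad \cml_t^*(P)=\int_0^t\!\!\int U_s(pz)\,\mu_s(dz)\,ds .
\end{equation}
For the second formula, note that the mean loss of a filter is $\int_0^t\int\sum_ip_iL^i_s\,l(x^i_s,\hat X_s)\,d\lambda\,ds$. The bounded martingale $L$ agrees with a predictable process at all but countably many times. On a finite set of letters, the infimum defining $U$ can be taken over a fixed countable set of reconstructions. A predictable choice therefore comes arbitrarily close to the pointwise infimum.

\begin{lemma}\label{lem:determine}
A standard measure $\mu$ is determined by the function $I(\mu,\cdot)$. If $t\mapsto I(\mu_t,p)$ is continuous for every $p$, then $t\mapsto\mu_t$ is weakly continuous.
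\end{lemma}
\begin{proof}
Up to a term linear in $p$, $I(\mu,p)$ equals $\eta(\sum_ip_i)-\int\eta(p\cdot z)\,d\mu$. For $n\ge2$, the $n$th derivative of the last integral at $(1,\dots,1)$ in direction $v$ is $(-1)^n(n-2)!\int(v\cdot z)^nd\mu$. These powers span all polynomials on $\Delta$, so they determine $\mu$. The second claim follows because standard measures form a weakly compact set, on which $I(\cdot,p)$ is continuous.
\end{proof}

\subsection{Proof of Theorems \ref{thm:direct} and \ref{thm:filter}}
\begin{proof}
By \eqref{eq:comp}, $\minimax(\Lambda)\ge C$. We may therefore assume $C<\infty$. Let $Q^*$ be Kemperman's law. Choose $w_n$ with $I(w_n)\to C$, and let $m^n$ be the Bayes filter of $P_{w_n}$.

Let $\bar m$ be the Bayes filter for $\bar w=(w_n+w_j)/2$. Applying \eqref{eq:comp} with $\hat X=\bar m$ to $w_n$, $w_j$ and $\bar w$ gives
\[
R(P_{w_n},\bar m)+R(P_{w_j},\bar m)=2I(\bar w)-I(w_n)-I(w_j)\le2C-I(w_n)-I(w_j).
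\]
The right side tends to $0$ as $n,j\to\infty$. By \eqref{eq:pyth}, the bound $d\ge d_H^2/2$, and convergence in total variation, $(m^n)$ is $d_H$-Cauchy in $dt\times Q^*$-measure. Call its limit $\hat X^*$. Interlacing two sequences of priors shows that the limit does not depend on the sequence. This proves 1).

Fix $\theta$, and choose $\epsilon_n\downarrow0$ with $(C-I(w_n))/\epsilon_n\to0$. Let $\tilde m^n$ be the Bayes filter for $\tilde w_n=(1-\epsilon_n)w_n+\epsilon_n\delta_\theta$. By \eqref{eq:comp},
\[
C\ge I(\tilde w_n)\ge(1-\epsilon_n)I(w_n)+\epsilon_nR(P_\theta,\tilde m^n).
\]
Hence $I(\tilde w_n)\to C$ and $\limsup_nR(P_\theta,\tilde m^n)\le C$. By 1), $\tilde m^n\to\hat X^*$ in $dt\times Q^*$-measure, and so also in $dt\times P_\theta$-measure. Fatou's lemma in \eqref{eq:pyth} gives $R(P_\theta,\hat X^*)\le C$. This proves Theorem \ref{thm:direct}.

For any filter and any $M<\infty$, \eqref{eq:comp} gives
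\[
\sup_\theta R(P_\theta,\hat X)\ge I(w_n)+\E_{P_{w_n}}\int_0^T\min\{M,d(m^n_t,\hat X_t)\}\,dt .
\]
Replacing $P_{w_n}$ by $Q^*$ costs $o(1)$. Letting $n\to\infty$ by Fatou's lemma, and then $M\to\infty$, proves 2).

For 3), apply \eqref{eq:comp} to $w^*$ and $\hat X^*$ to get $R(P_{w^*},\hat X^*)=0$. Also,
\[
C+D(P_{w^*}\|Q^*)=\int D(P_\theta\|Q^*)\,dw^*\le C .
\]
So $Q^*$ is the output law of $P_{w^*}$, and $D(P_\theta\|Q^*)=C$ for $w^*$-almost every $\theta$. Suppose the set in 3) has mass $q>0$, and let $v$ be $w^*$ conditioned on it. Then $D(P_v\|Q^*)\le\log(1/q)$, and \eqref{eq:comp} gives
\[
C-r\ge I(v)=C-D(P_v\|Q^*)\ge C-\log(1/q).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:converse} and \ref{thm:snr}}
For simple laws $P,Q$, write $P_u=uP+(1-u)Q$. For a concave function $f$, let $\gap f[u,v]$ be the supremum on $[u,v]$ of $f$ minus its chord. Put
\[
i(u)=I_t(P_u),\qquad j(u)=\cml^*_t(P_u).
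\]
Both functions are concave, and the chain rule gives $C_t(\{P,Q\})=\gap\,i[0,1]$.

\begin{lemma}\label{lem:two}
For every channel and loss, $\minimax_t(\{P,Q\})=\gap\,j[0,1]$.
\end{lemma}
\begin{proof}
Let $K\subset[0,\infty)^2$ be the nonempty set of finite pairs $(R_t(P,\hat X),R_t(Q,\hat X))$. We show that $K$ is convex by the purification idea of \cite{dww}. Two filters with finite regrets give four integrable functions of time, namely their instantaneous mean losses under $P$ and $Q$. By Lyapunov's convexity theorem, for each $u\in[0,1]$ some set of times carries the fraction $u$ of all four integrals. Using the first filter on this set and the second elsewhere realizes the convex combination.

By separation, $\inf_K\max(r_1,r_2)=\max_{u\in[0,1]}\inf_K\{ur_1+(1-u)r_2\}$. The inner infimum is finite, concave and upper semicontinuous in $u$, hence continuous. For $0<u<1$ it equals $j(u)-uj(1)-(1-u)j(0)$.
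\end{proof}

\begin{lemma}\label{lem:local}
Suppose $\minimax_t=F(C_t)$ for all $t$ in some set of horizons and all classes of at most two simple laws. Then there is $\kappa\ge0$ with $\cml^*_t(P)=\kappa I_t(P)$ for all these $t$ and all simple $P$. If $F$ is the identity, one can take $\kappa=1$.
\end{lemma}
\begin{proof}
Taking $P=Q$ gives $F(0)=0$. Applying Lemma \ref{lem:two} to $\{P_u,P_v\}$ gives
\begin{equation}\label{eq:gap}
\gap\,j[u,v]=F(\gap\,i[u,v]).
\end{equation}
The function $i$ is continuous on $[0,1]$ and smooth on $(0,1)$. In terms of the output laws on $\F_t$, $i''(u)=-\int(dP-dQ)^2/dP_u$, so $i''$ is either identically zero or strictly negative. It suffices to show that $j-\kappa i$ is always affine, because $\cml_t^*$ and $I_t$ both vanish on deterministic signals. If $i$ is affine for every choice of $t,P,Q$, then so is $j$, and any $\kappa$ works.

Otherwise fix a choice with $i''<0$. A concave function has a second-order Taylor expansion almost everywhere. At such a point $u$,
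\[
\gap\,j[u-h,u+h]=\tfrac12|j''(u)|h^2+o(h^2),
\]
and the same holds for $i$. The gaps of $i$ are continuous in $h$, so they fill a right neighborhood of $0$. By \eqref{eq:gap}, $F(y)/y$ has a finite limit $\kappa\ge0$ as $y\downarrow0$.

Now let $t,P,Q$ be arbitrary. On short intervals, $\gap\,j\le(\kappa+1)\gap\,i$. The symmetric second differences of $j$ are therefore $O(h^2)$, locally uniformly in $(0,1)$, and so $j'$ is locally Lipschitz. The expansion above gives $j''=\kappa i''$ almost everywhere. Thus $j-\kappa i$ is affine on $(0,1)$. Finally,
\[
0\le j(0+)-j(0)\le\gap\,j[0,h]\to0\qquad(h\downarrow0),
\]
and likewise at $1$. So $j-\kappa i$ is affine on $[0,1]$.
\end{proof}

For a Gaussian--Poisson channel and a probability $p$ on a finite set $S$, put $a_p=\sum_xp(x)a(x)$. The natural envelope is
\begin{equation}\label{eq:env}
\sum_xp(x)\,d(a(x),a_p)=\sum_xp(x)\,d(a(x),a_0)-d(a_p,a_0).
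\end{equation}
It is continuous in $p$ by dominated convergence. The next lemma is a form, for mutual information, of Le Cam's decomposition of infinitely divisible experiments \cite[Ch.~9]{lecam}.

\begin{lemma}\label{lem:loss}
If $\cml^*_T=I_T$ on simple laws, then on every finite $S\subset\X$ the envelope $U$ is the natural envelope of some Gaussian--Poisson channel.
\end{lemma}
\begin{proof}
Label the letters $1,\dots,k$, where we may assume $k\ge2$. Let $x^i$ equal $i$ on $[0,h)$ and $1$ afterwards, and let $\mu^h$ be the standard measure at time $T$. Fix $p\in\Delta$, and let $\pi_s$ be the posterior of the index at time $s$. Since $U_s=0$ for $s\ge h$, \eqref{eq:standard} gives
\[
I(\mu^h,p)=\int_0^h\E\,U(\pi_s)\,ds=O(h).
\]
The information at time $s$ is at most that at time $T$. By Pinsker's inequality, $\pi_s\to p$ in probability as $h\downarrow0$, uniformly in $s$. The posterior stays in the smallest face of $\Delta$ containing $p$. On that face the bounded concave function $U$ is continuous at $p$. Hence
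\begin{equation}\label{eq:limit}
U(p)=\lim_{h\downarrow0}\frac1h\int E_p(z)\,\mu^h(dz),\qquad E_p(z)=\sum_ip_i\eta(z_i)-\eta(p\cdot z),
\end{equation}
where we used $I(\mu,p)=\int E_p\,d\mu$.

We have $E_c(z)=D(z\|c)/k\ge|z-c|^2/(2k)$. The measures $h^{-1}|z-c|^2\mu^h(dz)$ therefore have bounded mass. Write $z=c+r\omega$, and regard them as measures on the compact set
\[
\{(r,\omega):r\ge0,\ |\omega|=1,\ \textstyle\sum_i\omega_i=0,\ c+r\omega\in\Delta\}.
\]
Let $\sigma$ be a weak limit along a sequence $h\downarrow0$. By Taylor's theorem, $E_p(c+r\omega)/r^2$ extends continuously to $r=0$, with value $\frac k2\bigl(\sum_ip_i\omega_i^2-(p\cdot\omega)^2\bigr)$. Choose $b(i)\in\R^k$ and define $Z,\nu,g$ by
\[
\langle b(i),b(i')\rangle=k\int_{\{r=0\}}\omega_i\omega_{i'}\,d\sigma,\qquad
Z=\{r>0\},\qquad d\nu=\frac{d\sigma}{kr^2},\qquad g(i,(r,\omega))=1+kr\omega_i .
\]
Then $g\ge0$ and $\int\ell(g,1)\,d\nu\le\int(g-1)^2d\nu<\infty$. In the limit \eqref{eq:limit}, the set $\{r=0\}$ contributes the Gaussian part of \eqref{eq:env}, and $Z$ contributes the Poisson part.
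\end{proof}

The next lemma identifies the channel. Its proof adapts the duality method for martingale problems \cite[Sec.~4.4]{ek}. We observe the unknown channel up to time $s$ and the Gaussian--Poisson channel after time $s$, and show that the total information does not depend on $s$.

\begin{lemma}\label{lem:channel}
Suppose that $U$ agrees on a finite set $S$ with the natural envelope of a given Gaussian--Poisson channel. Let $x^1,\dots,x^k$ be $S$-valued step signals, and let standard measures $\mu_t$ satisfy
\begin{equation}\label{eq:forward}
I(\mu_t,p)=\int_0^t\!\!\int U_u(pz)\,\mu_u(dz)\,du\qquad(0\le t\le T,\ p\in[0,\infty)^k).
\end{equation}
Then $\mu_t$ is the standard measure of the Gaussian--Poisson channel at time $t$.
\end{lemma}
\begin{proof}
Fix $t$. For $r\le t$, let $\mu'_r$ be the standard measure obtained by observing the increments of the Gaussian--Poisson output on $(r,t]$. Read backwards from $t$, these increments are the output of the same channel with the time-reversed input. So \eqref{eq:duncan} and \eqref{eq:standard} give
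\begin{equation}\label{eq:backward}
I(\mu'_r,p)=\int_r^t\!\!\int U_u(pz')\,\mu'_u(dz')\,du .
\end{equation}
By Lemma \ref{lem:determine}, both families are weakly continuous and $\mu_0=\mu'_t=k\delta_c$. Fix $p$ and define
\[
\Phi(s,r)=\iint\Psi(pzz')\,\mu_s(dz)\mu'_r(dz'),\qquad
V_u(s,r)=\iint U_u(pzz')\,\mu_s(dz)\mu'_r(dz').
\]
Both are continuous in $(s,r)$. Apply \eqref{eq:forward} to the vector $pz'$ and integrate in $z'$. Then apply \eqref{eq:backward} to $pz$ and integrate in $z$. This gives
\[
\Phi(s,r)=\int\Psi(pz')\,\mu'_r(dz')-\int_0^sV_u(u,r)\,du
=\int\Psi(pz)\,\mu_s(dz)-\int_r^tV_u(s,u)\,du .
\]
Let $s$ and $r$ range over an open interval on which all $k$ signals are constant. There $V_u=V$ does not depend on $u$, and
\[
\partial_s\Phi=-V,\qquad\partial_r\Phi=V .
\]
These derivatives are continuous, so $\Phi(s,s)$ is constant on the interval. Finitely many such intervals cover $[0,t]$ up to their endpoints, and continuity gives $\Phi(t,t)=\Phi(0,0)$. By homogeneity of $\Psi$, this says $I(\mu_t,p)=I(\mu'_0,p)$. Lemma \ref{lem:determine} gives $\mu_t=\mu_0'$.
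\end{proof}

\begin{lemma}\label{lem:gradient}
Suppose that $U$ agrees on a finite set $S$ with a natural envelope, and let $p$ be a probability with full support on $S$. If $\sum_xp(x)l(x,\hat x_n)\to U(p)$, then $l(x,\hat x_n)\to d(a(x),a_p)$ for every $x\in S$.
\end{lemma}
\begin{proof}
The vector $(d(a(x),a_p))_x$ is a supergradient of $U$ at $p$. Its coordinates are finite and convex in $p$ on the open simplex, hence continuous. So $U$ is differentiable on the open orthant. The vectors $(l(x,\hat x_n))_x$ are bounded. Each limit point is a supergradient at $p$, and therefore equals the gradient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Clearly (c) implies (a). If (a) holds, Lemma \ref{lem:local} gives $\cml_t^*=I_t$ for all $t$. By \eqref{eq:standard}, this is \eqref{eq:forward}. Lemmas \ref{lem:loss} and \ref{lem:channel} then give (b).

Assume (b), and fix a horizon and a class on a finite set $S$. By \eqref{eq:standard}, the identity \eqref{eq:duncan} transfers to the given channel, both for $l$ and for the natural loss. So \eqref{eq:comp} holds for both losses, and $\minimax_t\ge C_t$. Suppose $C_t<\infty$. The proof of Theorem \ref{thm:direct} used the channel only through \eqref{eq:pyth} and \eqref{eq:comp}. It therefore yields a filter $\hat X^*$ with regret at most $C_t$ for the natural loss. As a limit of Bayes filters, $\hat X^*$ takes values in the compact set $\{a_p\}$.

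It remains to convert $\hat X^*$ into a filter for $l$. Given any $p$, let $q$ be uniform on $S$ and put $p_\epsilon=(1-\epsilon)p+\epsilon q$. Convexity gives
\[
d(a(x),a_{p_\epsilon})\le(1-\epsilon)\,d(a(x),a_p)+\epsilon\,d(a(x),a_q).
\]
Together with Lemma \ref{lem:gradient}, this shows that for each $\delta>0$ some $\hat x$ has $l(x,\hat x)<d(a(x),a_p)+\delta$ for all $x\in S$. We can choose $\hat x$ from a fixed countable set whose loss vectors are dense among the finite loss vectors. Taking the first suitable element turns $\hat X^*$ into a filter for $l$. The two losses have the same $\cml_t^*$, so its regret is at most $C_t+\delta t$. This proves (c).

For the last assertion, take $\kappa$ from Lemma \ref{lem:local}. By Lemma \ref{lem:two}, $\minimax_t=\kappa C_t$ for the classes in (a). So either $\kappa=0$, or (a) holds for $l/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:snr}]
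Let $\mu_t$ be the standard measure of $Y_t$ on $S$. The hypothesis is \eqref{eq:forward} for constant signals. It gives $I(X;Y_s)=O(s)$, so the posterior tends to the prior as $s\downarrow0$, and \eqref{eq:limit} holds with $\mu^h=\mu_h$. The rest of the proof of Lemma \ref{lem:loss}, and Lemma \ref{lem:channel}, use only these measures.
\end{proof}

\subsection{Proof of Theorem \ref{thm:scalar}}
\begin{proof}
Suppose such a channel exists. Take a finite $S$ with least element $x_0$ and greatest element $x_1>x_0$. By Lemmas \ref{lem:local} and \ref{lem:loss}, $U$ is a natural envelope on $S$. By (P2) and Lemma \ref{lem:gradient},
\[
l(x,y)=d(a(x),a_p)\qquad(x\in S)
\]
whenever $p$ has full support and mean $y$. If $p'$ also has full support and mean $y$, then $\sum_xp(x)d(a(x),a_{p'})=U(p)$. The Bregman decomposition gives $d(a_p,a_{p'})=0$. Thus the linear map $p\mapsto a_p$ depends only on the mean, and $a(x)$ is affine on $S$:
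\[
b(x)=b_0+xb_1,\qquad g(x,z)=g_0(z)+xg_1(z).
\]

Where $g_1\ne0$, nonnegativity at $x_0$ and $x_1$ gives $g(x,z)=|g_1(z)|\,|x-s(z)|$ with $s(z)\notin(x_0,x_1)$. Let $\alpha=|b_1|^2$, and let $\rho$ be the image of $|g_1|\,d\nu$ under $s$. Since $\ell$ is homogeneous, \eqref{eq:scalar} holds for $x\in S$ and $y\in(x_0,x_1)$. For such $y$, the function $\ell(|x_0-s|,|y-s|)$ is comparable to $(1+|s|)^{-1}$ outside $(x_0,x_1)$. Finiteness of $l(x_0,y)$ therefore gives the integrability of $\rho$.

Differentiation gives
\begin{equation}\label{eq:stieltjes}
\partial_yl(x,y)=(y-x)\psi(y),\qquad\psi(y)=\alpha+\int\frac{\rho(ds)}{|y-s|}.
\end{equation}
On $(x_0,x_1)$, $\psi-\alpha$ is the Stieltjes transform of the signed measure equal to $\rho$ on the left of the interval and to $-\rho$ on the right. By analytic continuation and Stieltjes inversion, the values of $\psi$ on any subinterval determine $\alpha$ and $\rho$. So the pair does not change when $S$ is enlarged. This proves \eqref{eq:scalar} and uniqueness, and shows that $\rho$ gives no mass to $\X^\circ$.

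Conversely, assume \eqref{eq:scalar}, and exclude the trivial case $\alpha=0$, $\rho=0$. Fix $y_0\in\X^\circ$ and set
\[
b(x)=\sqrt\alpha\,(x-y_0),\qquad\nu(ds)=|y_0-s|\,\rho(ds),\qquad g(x,s)=|x-s|/|y_0-s| .
\]
Up to a known drift, this is the stated channel. The map $a(\cdot)$ is affine and $l(x,y)=d(a(x),a(y))$. By (P2), $U$ is the natural envelope, so (b) and hence (a) hold. Lemmas \ref{lem:local} and \ref{lem:channel} show that every channel satisfying (a) is equivalent to this one.

Finally, $l(\cdot,y_0)$ grows at least linearly, so admissible inputs are integrable and their Bayes filters are $a(\E[X_t|Y^t])$. The map $a(\cdot)$ is injective and $d_H$-continuous, and $d_H(a(x),a_0)\to\infty$ as $|x|\to\infty$. Hence $a(\X)$ is closed, and the limit $\hat X^*$ is also a scalar filter.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{The Real Line}
If $\X=\R$, then $\rho=0$ in Theorem \ref{thm:scalar}. Among losses satisfying (P2), only multiples of squared error admit a regret--capacity theorem. If it holds at all horizons, the channel is equivalent to the white Gaussian channel.

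\subsection{$\beta$-Divergences}
Let $\X\subset[0,\infty)$. The $\beta$-divergence is the Bregman loss with $\psi(y)=y^{\beta-2}$ in \eqref{eq:stieltjes}. The analytic continuation of any $\psi$ of the form \eqref{eq:stieltjes} is bounded at $i\infty$ and is $O(1/\epsilon)$ at $i\epsilon$. This forces $1\le\beta\le2$. In particular, no channel matches the Itakura--Saito loss ($\beta=0$) with scalar filters.

The endpoints $\beta=1$ and $\beta=2$ are the two cases of \cite{no}. For $1<\beta<2$, the representation holds with $\alpha=0$ and
\[
\rho(ds)=\frac{\sin(\pi(2-\beta))}{\pi}\,|s|^{\beta-2}\,ds,\qquad s<0 .
\]
The channel is a continuum of Poisson detectors, where detector $s$ has dark current $|s|$.

\subsection{A Class That Is Not Tight}
Consider all step signals with values in $[0,A]$ in the Poisson channel. This class is not tight in the Skorokhod topology. Its capacity is $AT/e$ \cite{kabanov}. Since $\max_{0\le x\le A}\ell(x,A/e)=A/e$, the constant filter $A/e$ is minimax. By Theorem \ref{thm:filter}, it is the only minimax filter.

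\subsection{The Restrictions in Theorem \ref{thm:converse}}
Let $\X=[0,1]$ and $T=1$, and let $l$ be the binary relative entropy. Consider a channel that outputs nothing before time $1$. At time $1$ it reveals a uniform time $\tau$ and a Bernoulli variable with mean $X_\tau$. Then
\[
I_1(P)=\int_0^1\E\,l(X_s,\E X_s)\,ds=\cml_1^*(P).
\]
By Lemma \ref{lem:two}, regret equals capacity at horizon $1$ for classes of two laws. The channel is not equivalent to a Gaussian--Poisson channel, since it carries no information before time $1$. So one horizon does not suffice.

Next take the Gaussian channel on $[0,1]$. Let a reconstruction be a number $y$ together with a finite set $S'$. Let the loss be $(x-y)^2/2$ for $x\in S'$, and infinite otherwise. This loss has the natural envelope, so (b) holds. For the class of all constant signals the capacity is finite. The minimax regret is infinite, because the output laws are mutually absolutely continuous and a random finite set contains only countably many points with positive probability. So the finite set in (c) cannot be dropped for general losses.

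\section{Conclusions}\label{sec:conclusions}
Minimax filtering regret equals capacity at all horizons exactly for Gaussian--Poisson channels with their natural losses, up to equivalence of channels and equality of Bayes envelopes. For those channels the equality needs no compactness, and finite capacity gives a unique minimax filter. The converse concerns step inputs and losses that depend only on the current input and estimate. We have not classified losses that also depend on time or on past outputs.

\appendices
\section{Proof of Lemma \ref{lem:entropy}}
\begin{proof}
Write $m^P=(\beta,\gamma)$, and let sets $Z_n$ of finite $\nu$-measure increase to $Z$. Admissibility gives $\E_PN((0,T]\times Z_n)<\infty$. Let $u_t$ and $f_t(z)$ be bounded and predictable with respect to the output. Assume that $u$ has finitely many nonzero coordinates and that $f$ vanishes outside some $Z_n$. Put
\[
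G(u,f)=\int u\cdot dB-\frac12\int|u|^2dt+\int f\,dN-\iint(e^f-1)\,d\nu\,dt .
\]
Conditioning on the output gives
\[
\E_PG(u,f)=\E_P\int_0^T\Bigl[u\cdot\beta-\tfrac12|u|^2+\int(f\gamma-e^f+1)\,d\nu\Bigr]dt .
\]
Pointwise maximization shows that this is at most $\E_P\int d(m^P_t,a_0)\,dt=R(P,a_0)$. Truncating $u=\beta$ and $f=\log\gamma$ shows that the supremum equals $R(P,a_0)$. By approximation in $L^2$, it is unchanged when $u$ is restricted to step processes.

For a step process $u$, the variable $G$ is defined pathwise and $\E_{P^0}e^G\le1$. The Donsker--Varadhan inequality gives $D(P\|P^0)\ge R(P,a_0)$.

For the reverse inequality, recall that $D(P\|P^0)=\sup_H\{\E_PH-\log\E_{P^0}e^H\}$. It suffices to let $H$ be a bounded function of finitely many values $B^j_{t_i}$ and counts $N((0,t_i]\times E_j)$, smooth with bounded derivatives in the Brownian variables. Here the $E_j$ are disjoint subsets of some $Z_n$.

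Put $V_t=\E_{P^0}[e^H|\F_t]$. Between the times $t_i$, $V_t$ is a smooth function of $t$, the current coordinates and counts, and their earlier sampled values. It is bounded above and away from zero, and it solves the backward equation of $P^0$. Let $u$ be its logarithmic gradient in the Brownian variables, and let $f_t(z)$ be the jump of $\log V$ that a point at $(t,z)$ would cause. Both are bounded. It\^o's formula under $P$ gives
\[
H-\log\E_{P^0}e^H=\log V_T-\log V_0=G(u,f).
\]
Taking expectations yields $D(P\|P^0)\le R(P,a_0)$.
\end{proof}

\end{document}
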